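\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\title[Rectangular spherical integrals: a short proof]{A short proof of the
convergence of rectangular spherical integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\lambda}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[Th]{Remark}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Benaych-Georges: the
normalized log-Laplace transform of an entry of $U_nM_nV_n$, with $M_n$ a
deterministic rectangular matrix and $U_n,V_n$ independent Haar matrices,
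converges to an integral of the rectangular $R$-transform of the limit singular
law of $M_n$. The Laplace transform is a power series with nonnegative
coefficients, and we estimate its logarithmic derivative from the mean and the
variance of one integer-valued random variable. The argument covers real and
complex matrices at once, gives an explicit bound in finite dimension, and
removes the growth condition on the number of columns in the original statement.
\end{abstract}

\maketitle

\section*{Introduction}

This article deals with the rectangular spherical integral
\[
\E\{\exp[\sqrt{nm}\,\theta\,\Re(\Tr(EUMV))]\},\qquad \theta\in\R .
\]
Here $M$ is a deterministic $n\times m$ matrix, $U$ and $V$ are independent Haar
matrices, orthogonal ($\beta=1$) or unitary ($\beta=2$), and $E$ is a matrix
unit, so that the trace picks one entry of $UMV$.

For self-adjoint matrices, Guionnet and Ma\"\i da \cite[Th.~2]{GM} showed that
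the exponential growth rate of the rank-one spherical integral is, for small
$\theta$, given by a primitive of the $R$-transform. The rectangular counterpart
is due to Benaych-Georges \cite[Th.~1.2]{BG11}. When $n/m\to\la$ and the singular
law of $M$ (the empirical law of its singular values) tends to $\mu$, the growth
rate is
\[
\beta\int_0^{\theta/\beta}\frac{C^{(\la)}_\mu(t^2)}{t}\,\ud t,
\]
where $C_\mu^{(\la)}$ is the rectangular $R$-transform, introduced in \cite{BG09}
to linearize the rectangular free convolution.

The proof in \cite{BG11} adapts that of \cite{GM}. After a reduction to real
matrices of full rank, it replaces the uniform vectors by Gaussian vectors
confined to thin shells, tilts their joint law, diagonalizes a quadratic form in
$n+m$ variables, and checks that the shells remain typical under the new law. The
closed formula so obtained is then identified by differentiation. We know of no
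other complete proof for rectangular matrices. Bohnacker and M\"uller \cite{BM}
recover the square case from a theorem on coupled integrals, again proved with
the techniques of \cite{GM}. In the self-adjoint case, Guionnet and Husson
\cite{GH} gave a different proof, which discretizes the spectrum, uses the large
deviations of Dirichlet laws and solves a variational problem. For the
rectangular integral in statistical physics and information theory, see
\cite{Kab,MP,Fu}.

Our proof goes as follows. With $t=\theta/\beta$, the integral is an explicit
series $\sum_k b_kt^{2k}$ with $b_k\ge0$. Up to a factor, its logarithmic
derivative is the mean of $k$ under the weights $b_kt^{2k}$. These weights are
the product of two terms: the law of a random integer with variance $O(n)$, and a
slowly varying factor with a single peak. \emph{The equation which defines the
rectangular $R$-transform says that the peak is located at the mean of this
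integer.} Jensen's inequality then shows that the second factor moves the mean by
$O(\sqrt n)$ only, and the theorem follows. No truncation, preliminary reduction,
large deviation estimate or Stirling formula is needed, no closed formula has to
be identified, and no earlier result on spherical integrals or free probability
is used.

Several ingredients are not new. The polar decomposition of Gaussian vectors is
also the starting point of \cite{GM,BG11}. The fixed point equation
\eqref{eq:fix}, and the idea of using it in finite dimension, come from
\cite{BG11}. The series of Lemma~\ref{lem:series} is the rank-one case of the
classical expansion of Bessel functions of matrix arguments (see \cite{Xu}); its
self-adjoint version can be found in \cite{Dunkl} and in the proof of
\cite[Prop.~2.5]{CDNT}. Reading a series with nonnegative coefficients as a law
on the integers is the method of Khinchin families (see \cite{CFFM}). Lastly,
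Arizmendi and Fujie \cite{AF} follow a related plan in finite free probability:
they write a logarithmic derivative as an expectation and compare it with the
$R$-transform of an empirical law. Our contribution is the argument of
Section~\ref{sec:mean}, and everything it relies on is proved below.

Section~\ref{sec:main} contains the theorem and the finite-dimensional estimate
behind it. Section~\ref{sec:prelim} defines the rectangular $R$-transform and
establishes its continuity. The proofs are completed in Section~\ref{sec:proof}.

\section{Main result}\label{sec:main}

\subsection{Statement}
Let $(\K,\beta)$ be $(\R,1)$ or $(\C,2)$, and fix $K>0$. For each $n\geq1$, we
are given an integer $m_n\ge n$ and a deterministic $n\times m_n$ matrix $M_n$
over $\K$, with singular values $s_{n,1},\dots,s_{n,n}\in[0,K]$. Set
\[
\la_n=\frac n{m_n},\qquad \mu_n=\frac1n\sum_{i=1}^n\delta_{s_{n,i}}.
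\]
Let $U_n,V_n$ be independent and Haar-distributed on the orthogonal ($\beta=1$)
or unitary ($\beta=2$) groups of sizes $n$ and $m_n$. Let $E_n$ be an
$m_n\times n$ matrix with one entry equal to $1$ and the others equal to $0$, and
put
\[
I_n(\theta)=\frac1n\log\E\{\exp[\sqrt{nm_n}\,\theta\,
\Re(\Tr(E_nU_nM_nV_n))]\}.
\]
The transform $C^{(\la)}_\mu$ is defined in Section~\ref{sec:prelim}.

\begin{Th}\label{th:main}
Assume that $\la_n\to\la\in[0,1]$ and that $\mu_n$ tends weakly to $\mu$. Then,
uniformly on compact subsets of $(-\beta K^{-1},\beta K^{-1})$,
\[
I_n(\theta)\underset{n\to\infty}{\longrightarrow}
I(\theta):=\beta\int_0^{\theta/\beta}\frac{C^{(\la)}_\mu(t^2)}{t}\,\ud t .
\]
\end{Th}

\begin{rmq}
This is \cite[Th.~1.2]{BG11}, on the same interval. For $\la=0$, it is also
assumed there that $m_n\le n^\alpha$ for some $\alpha<2$ and all large $n$. We do
not need this hypothesis.
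\end{rmq}

\subsection{An estimate in finite dimension}
The theorem will be obtained by integrating the following bound, whose right-hand
side does not depend on $m_n$.

\begin{propo}\label{prop:finite}
Let $0<t<K^{-1}$ and $\sigma=Kt/(1-K^2t^2)$. For every $n\geq 1$,
\[
\bigl|\,tI_n'(\beta t)-C^{(\la_n)}_{\mu_n}(t^2)\bigr|
\le\sqrt{\frac{2}{\beta n}}\;\sigma\,e^{2\sigma^2+3\sigma}.
\]
\end{propo}

\section{Preliminaries on the rectangular $R$-transform}\label{sec:prelim}

For a probability measure $\mu$ on $[0,K]$, $\la\in[0,1]$, $g\geq0$ and
$0\le z<K^{-2}$, set
\begin{gather*}
T^{(\la)}(g)=(1+g)(1+\la g),\qquad
\psi_\mu(z)=\int\frac{zs^2}{1-zs^2}\,\ud\mu(s),\\
H^{(\la)}_\mu(z)=z\,T^{(\la)}(\psi_\mu(z)).
\end{gather*}
The function $H_\mu^{(\la)}$ is continuous and strictly increasing, vanishes at
$0$, and satisfies $H_\mu^{(\la)}(z)\ge z$. So for $0<t<K^{-1}$, the equation
$H_\mu^{(\la)}(z)=t^2$ has a unique solution $z$, and $0<z\le t^2$. The
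\emph{rectangular $R$-transform with ratio $\la$} is defined by
\[
C_\mu^{(\la)}(t^2)=(T^{(\la)})^{-1}(t^2/z),\qquad C_\mu^{(\la)}(0)=0.
\]
As $t^2/z=T^{(\la)}(\psi_\mu(z))$, the number $\gamma=C_\mu^{(\la)}(t^2)$ is just
$\psi_\mu(z)$. Therefore
\begin{equation}\label{eq:fix}
\gamma=\psi_\mu\Bigl(\frac{t^2}{T^{(\la)}(\gamma)}\Bigr)
\qquad\text{and}\qquad 0\le\gamma\le\frac{K^2t^2}{1-K^2t^2}.
\end{equation}

In place of the locally uniform continuity proved in \cite[Th.~2.1]{BG11}, a
pointwise statement will be enough.

\begin{lem}\label{lem:cont}
Under the hypotheses of Theorem~\ref{th:main},
$C^{(\la_n)}_{\mu_n}(t^2)\to C^{(\la)}_\mu(t^2)$ for each $t\in(0,K^{-1})$.
\end{lem}

\begin{proof}
Call these numbers $\gamma_n$ and $\gamma$. The function
\[
F_n(g)=\int\frac{t^2s^2}{T^{(\la_n)}(g)-t^2s^2}\,\ud\mu_n(s)\qquad(g\ge0)
\]
is nonincreasing, and $F_n(\gamma_n)=\gamma_n$ by \eqref{eq:fix}. Hence
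$\gamma_n$ lies between $\gamma$ and $F_n(\gamma)$. At $g=\gamma$, the integrand
converges uniformly on $[0,K]$, since its denominator is at least $1-K^2t^2$. By
weak convergence,
$F_n(\gamma)\to\psi_\mu(t^2/T^{(\la)}(\gamma))=\gamma$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

In the first two steps $n$ is fixed. We write $m$, $M$, $T$ for $m_n$, $M_n$,
$T^{(\la_n)}$, and we set $p=\beta n/2$ and
\[
A(z)=\prod_{i=1}^n(1-zs_{n,i}^2)^{-\beta/2}=\sum_{k\ge0}a_kz^k
\qquad(|z|<K^{-2}).
\]
By the binomial series, $a_0=1$ and all the $a_k$ are nonnegative.

\subsection{Step a) Expression of $I_n$ with a power series}

\begin{lem}\label{lem:series}
For all $t\in\R$,
\begin{equation}\label{eq:series}
e^{nI_n(\beta t)}=\sum_{k\ge0}b_kt^{2k},\qquad\text{where}\quad
b_k=\frac{a_k}{\prod_{j=0}^{k-1}T(j/p)}.
\end{equation}
\end{lem}

\begin{proof}
Let $x,y$ be independent standard Gaussian vectors of $\K^n\simeq\R^{\beta n}$
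and $\K^m\simeq\R^{\beta m}$ (each real coordinate has variance $1$), and write
\[
Y=\Re(x^*My)=\|x\|\,\|y\|\,X.
\]
The directions of $x$ and $y$ are uniform on the unit spheres and independent of
the norms. Thus $\|x\|,\|y\|,X$ are independent, and $X$ has the law of the real
part of any entry of $U_nMV_n$.

Integrating in $y$, then in $x$ in an orthonormal eigenbasis of $MM^*$, we get
\[
\E e^{tY}=\E e^{t^2\|M^*x\|^2/2}=A(t^2)\qquad(|t|<K^{-1}),
\]
so that $\E Y^{2k}=(2k)!\,a_k$. The moments of the $\chi^2$ laws give
\[
\E\|x\|^{2k}\,\E\|y\|^{2k}=\prod_{j=0}^{k-1}(\beta n+2j)(\beta m+2j)
=(\beta^2nm)^k\prod_{j=0}^{k-1}T(j/p).
\]
Dividing, we find $(\beta^2nm)^k\,\E X^{2k}=(2k)!\,b_k$. As $X$ is bounded and
symmetric, \eqref{eq:series} follows by expanding
$\E\exp(\beta t\sqrt{nm}\,X)$.
\end{proof}

\subsection{Step b) Proof of Proposition \ref{prop:finite}}\label{sec:mean}
Set $\gamma=C^{(\la_n)}_{\mu_n}(t^2)$ and $z=t^2/T(\gamma)\le t^2$. Let $N$ be a
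random integer with law
\[
\Pro(N=k)=\frac{a_kz^k}{A(z)}\qquad(k\geq 0).
\]
Using \eqref{eq:fix} for the mean and $z\le t^2$ for the variance, we have
\begin{align}
\E N&=z\partial_z\log A(z)=p\,\psi_{\mu_n}(z)=p\gamma,\label{eq:mean}\\
\Var N&=(z\partial_z)^2\log A(z)
=p\int\frac{zs^2}{(1-zs^2)^2}\,\ud\mu_n(s)\le p\sigma^2.\label{eq:var}
\end{align}

Since $t^2=zT(\gamma)$, the terms of the series \eqref{eq:series} are
\[
b_kt^{2k}=a_kz^ke^{-\varphi(k)},\qquad\text{where}\quad
\varphi(k)=\sum_{j=0}^{k-1}\bigl(\log T(j/p)-\log T(\gamma)\bigr).
\]
On $[0,\infty)$, the function $\log T$ is increasing and $2$-Lipschitz. In
particular, with $\ell=\lceil p\gamma\rceil$, the $j$th summand is negative for
$j<\ell$ and nonnegative for $j\ge\ell$. Hence
\[
W(k):=\varphi(k)-\varphi(\ell)
=\sum_{\min(k,\ell)\le j<\max(k,\ell)}\bigl|\log T(j/p)-\log T(\gamma)\bigr|.
\]
This sum has at most $|k-p\gamma|+1$ terms. Each of its indices $j$ lies between
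$k$ and $p\gamma$, so each term is at most $2|k-p\gamma|/p$. Thus
\[
0\le W(k)\le\frac2p\bigl(|k-p\gamma|^2+|k-p\gamma|\bigr).
\]
By \eqref{eq:mean}, \eqref{eq:var} and $p\ge1/2$, it follows that
\begin{equation}\label{eq:W}
\E|N-p\gamma|\le\sigma\sqrt p\qquad\text{and}\qquad
\E W(N)\le2\sigma^2+3\sigma .
\end{equation}

Now take the logarithmic derivative of \eqref{eq:series}. As $b_kt^{2k}$ equals
$\Pro(N=k)e^{-W(k)}$ up to a factor independent of $k$, we obtain
\[
tI_n'(\beta t)-\gamma
=\frac{\sum_k k\,b_kt^{2k}}{p\sum_kb_kt^{2k}}-\gamma
=\frac{\E[(N-p\gamma)e^{-W(N)}]}{p\,\E[e^{-W(N)}]}.
\]
By \eqref{eq:W} and $W\ge0$, the last numerator is at most $\sigma\sqrt p$ in
absolute value. By \eqref{eq:W} and Jensen's inequality, the denominator is at
least $p\,e^{-2\sigma^2-3\sigma}$. This proves the proposition.\qed

\subsection{Step c) Passage to the limit}
Fix $r\in(0,K^{-1})$. The functions $I_n$ and $I$ are even and vanish at $0$, so
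\[
\sup_{|\theta|\le\beta r}|I_n(\theta)-I(\theta)|
\le\beta\int_0^r\Bigl|I_n'(\beta t)-\frac{C^{(\la)}_\mu(t^2)}{t}\Bigr|\,\ud t .
\]
The integrand tends to $0$ for each $t\in(0,r]$, by
Proposition~\ref{prop:finite} and Lemma~\ref{lem:cont}. It is bounded uniformly
in $n$ and $t\in(0,r]$, by Proposition~\ref{prop:finite}, in which
$\sigma/t\le K/(1-K^2r^2)$, and by the bound in \eqref{eq:fix}, applied to
$\mu_n$ and to $\mu$. Dominated convergence gives Theorem~\ref{th:main}.\qed

\end{document}
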